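\documentclass[prd,aps,nofootinbib,eqsecnum,onecolumn,notitlepage]{revtex4-2}
\usepackage{amsmath,amssymb,amsthm,booktabs,hyperref}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}

\begin{document}

\title{Freezing of the phantom field in GUP deformed cosmology with an arbitrary potential}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The generalized uncertainty principle (GUP) offers a simple way to bring a minimal length into cosmology. Its effect on a universe driven by a phantom scalar field has been studied at leading order, with late-time results for a few potentials. We treat a general deformation function $f(P)$ to all orders, together with an arbitrary smooth potential. We find the exact supremum, over all potentials, of the distance that the field can travel during expansion. If $f/P$ is eventually monotone, the field converges for every potential if and only if $\int^\infty dP/\sqrt{Pf(P)}<\infty$. This condition is strictly stronger than the existence of a minimal length. The linear-plus-quadratic GUP satisfies it. For that GUP and any potential, every expanding solution ends in a Big Rip with $w\to-3$ and a frozen field, and two asymptotic constants label these solutions one to one. For every deformation and every potential, almost every expanding solution comes from a regular bounce. We also find the global attractors of the truncated Hamiltonian used in earlier work, which differ from those reported there, and we bound the duration of inflation.
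\end{abstract}

\maketitle

\section{Introduction}

General relativity, supplemented by an early phase of inflation, describes the large-scale universe very well. It treats the background geometry classically, however, and no accepted quantum theory of gravity is available to say how that treatment should be corrected. One can instead select a feature shared by several candidate theories and follow its consequences. A minimal length is such a feature, and the generalized uncertainty principle (GUP) encodes it in a deformed commutator. The best known examples are the quadratic deformation of Kempf, Mangano and Mann (KMM) \cite{KMM} and the linear-plus-quadratic one of Ali, Das and Vagenas (ADV) \cite{ADV}. For $[q,P]=if(P)$ in one dimension, a minimal length exists exactly when $\int^\infty dP/f$ converges \cite{MNT}.

The GUP has entered cosmology in several ways. Deforming the bracket of the scale factor makes a universe with a cosmological constant expand faster than de Sitter space \cite{Vakili}. Deforming the wave operator of a scalar field gives a fourth-order field equation \cite{PPP}. More recently, a deformation of the Ashtekar--Barbero algebra has been solved exactly for a massless scalar \cite{RY}.

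Phantom fields \cite{Caldwell} make a useful test case, because they can drive inflation \cite{PiaoZhang} and their undeformed fate depends strongly on the potential. They climb the potential, they run to infinity when it increases without bound, and they may or may not produce a Big Rip \cite{ST,Faraoni,KSS}. L\'opez-Aguayo, L\'opez-Dom\'inguez and Sabido \cite{LLS} imposed the GUP on the two oscillator variables of phantom cosmology and solved the case of a constant potential perturbatively. Bhandari, Pathak, Sharma and Wang \cite{BPSW} wrote the deformed Hamiltonian for a general potential. Keeping the leading quadratic correction, they studied fixed points and inflation for quadratic and exponential potentials, and they pointed out that a bounce is possible. They left the linear term for future work. A companion paper treats quintessence \cite{BPSWq}.

Here we determine the global dynamics of this model without truncating the deformation and without choosing a potential. The starting point is an identity between the field and the radial momentum in which the potential does not appear. It gives the optimal bound on the field range (Theorem~\ref{range}) and a necessary and sufficient condition for the field to freeze for all potentials (Theorem~\ref{criterion}). It then gives a final state that does not depend on the potential (Theorems~\ref{final} and \ref{labels}). A separate argument shows that the bounce occurs for almost all data (Theorem~\ref{bounce}). To our knowledge these results are new.

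In Sec.~\ref{background} we derive the exact background equations and compare them with those of Ref.~\cite{BPSW}. Sec.~\ref{dsa} contains the dynamical analysis, first for an arbitrary potential and then for the quadratic and exponential ones. Sec.~\ref{inflation} deals with inflation, and we conclude in Sec.~\ref{conclusion}. The longer proofs are in the appendices.

\section{GUP-modified background dynamics}\label{background}

\subsection{Classical dynamics}

We use reduced Planck units and the flat metric $ds^2=-N^2dt^2+a^2d\mathbf{x}^2$. The spatial section is a fixed compact cell of unit comoving volume, so that $a^3$ is its physical volume. By a \emph{potential} we mean any smooth function $V:\mathbb R\to\mathbb R$, with any cosmological constant included in it. A minimally coupled phantom field has the Hamiltonian
\begin{equation}
\mathcal H=-N\left[\frac{p^2}{2}-a^3V(\phi)\right],\qquad p^2=\frac{P_a^2}{6a}+\frac{P_\phi^2}{a^3}.
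\end{equation}
The oscillator plane of Refs.~\cite{LLS,BPSW} has the polar coordinates
\begin{equation}
r=a^{3/2}/\mu,\qquad \theta=\mu\phi,\qquad \mu=\sqrt{3/8},
\end{equation}
where $\theta$ ranges over the whole real line. Let $-u$ and $-L$ be the momenta conjugate to $r$ and $\theta$, and put $v=L/r$. Then $p^2=u^2+v^2$.

\subsection{GUP deformed dynamics}

As in Refs.~\cite{LLS,BPSW}, the deformation leaves the coordinates and the direction of the momentum unchanged, and it replaces the modulus $p$ by $P(p)$. We write
\begin{equation}\label{Pdef}
\frac{dP}{dp}=f(P),\qquad P(0)=0,\qquad 0\le p<p_*\equiv\int_0^\infty\frac{dP}{f(P)}.
\end{equation}
Thus $f$ is the deformed commutator for the components along the momentum. We assume throughout that $f$ is smooth and positive on $[0,\infty)$, with $f(0)=1$. Following Ref.~\cite{MNT}, we say that there is a minimal length when $p_*<\infty$. The deformed Hamiltonian is
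\begin{equation}\label{Ham}
\mathcal H_{\rm GUP}=-N\left[\tfrac12P(p)^2-a^3V(\phi)\right].
\end{equation}
Put $\nu=Pf_{,P}/f$. If $\nu$ has a finite limit $n$ as $P\to\infty$, we call $n$ the \emph{index} of the deformation. The undeformed theory has $n=0$. Two other cases are of special interest.

The first is the \emph{quadratic commutator},
\begin{equation}\label{quad}
f=1-2\beta\gamma P+cP^2,\qquad c=4\epsilon\gamma^2,\qquad \gamma,\epsilon>0,\quad\beta<2\sqrt\epsilon,
\end{equation}
which has $n=2$. It gives the KMM function for $\beta=0$ and the ADV function for $\beta=\epsilon=1$. The solution of Eq.~\eqref{Pdef} begins as $P=p-\beta\gamma p^2+\frac23(\beta^2+2\epsilon)\gamma^2p^3+\dots$, which is the substitution made in Eq.~(2.19) of Ref.~\cite{BPSW}.

The second is a \emph{quartic truncation}, in which $P^2$ is a polynomial in $p$ of degree four with positive derivative for $p>0$. Then $P$ grows like $p^2$, so $n=1/2$ and $p_*=\infty$. The Hamiltonian analyzed in Ref.~\cite{BPSW}, their Eq.~(2.28), is of this kind:
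\begin{equation}\label{quartic}
P^2=p^2+\tfrac43\gamma^2p^4.
\end{equation}
So is their Eq.~(2.27) with $\beta=\epsilon=1$.

\subsection{GUP corrected Friedmann and Klein--Gordon equations}

Define the following positive functions of $p>0$, and the slope $\lambda$:
\begin{equation}
Z=\frac{Pf}{p},\qquad\chi=\frac Pf,\qquad\sigma=\frac\chi p,\qquad\lambda=\frac{V_{,\theta}}{V}=\frac{V_{,\phi}}{\mu V}.
\end{equation}
Note that $P^2=Zp\chi$. With $N=1$, the constraint and Hamilton's equations are
\begin{gather}
P^2=2\mu^2r^2V,\label{constraint}\\
\dot r=Zu,\qquad\dot\theta=\frac{Zv}{r},\qquad\dot u=\frac Zr\,(v^2+p\chi),\qquad\dot L=\frac\lambda2Zp\chi.\label{eom}
\end{gather}
The constraint has been used in the last two equations. The first two give $H=Zu/(\sqrt6\,a^{3/2})$ and $\dot\phi=Zv/a^{3/2}$. We obtain the exact Friedmann and Klein--Gordon equations
\begin{equation}\label{FKG}
3H^2+\frac{\dot\phi^2}{2}=V\,f\big(\sqrt{2a^3V}\big)^2,\qquad
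\ddot\phi+\Big(3H-\frac{\dot Z}{Z}\Big)\dot\phi=ZV_{,\phi}.
\end{equation}
A similar factor $f^2$ appears, for different variables, in Ref.~\cite{RY}.

These equations differ from those of Ref.~\cite{BPSW}, where the undeformed relations $P_a=-6a\dot a$ and $P_\phi=-a^3\dot\phi$ are inserted into the deformed Hamiltonian. Hamilton's equations divide the right-hand sides of both relations by $Z$, and $Z-1$ has the same order as the correction that is kept. For the Hamiltonian \eqref{quartic}, Eq.~\eqref{FKG} gives
\begin{equation}
3H^2+\tfrac12\dot\phi^2=V+8\gamma^2a^3V^2+O(\gamma^4),
\end{equation}
whereas Eq.~(2.30) of Ref.~\cite{BPSW} corresponds to the coefficient $-8/3$ in place of $8$. The Klein--Gordon equation is also corrected. The expansion parameter $\gamma^2a^3V$ grows with the volume, so the late-time behavior cannot be found by perturbation theory in $\gamma$.

\section{Dynamical system analysis}\label{dsa}

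\subsection{Evolution equations}

An \emph{expanding solution} is a solution with $H(t_0)>0$, continued to its maximal future interval $[t_0,t_s)$. By Eq.~\eqref{eom}, $u$ is strictly increasing. This takes the place of the monotonicity of $H$ in the undeformed theory \cite{Faraoni}. Hence $p\ge u\ge u_0\equiv u(t_0)>0$, and both $H$ and $V$ stay positive.

We may therefore use $\tau=\ln r$ as the time and denote $d/d\tau$ by a prime. With the expansion-normalized velocity $x=\dot\phi/(\sqrt6H)=v/u$, Eqs.~\eqref{constraint} and \eqref{eom} become
\begin{align}
\theta'&=x,& uu'&=v^2+p\chi,\label{uprime}\\
v'+v&=\frac{\lambda p\chi}{2u},& x'&=(1+x^2)\Big[\frac{\sigma\lambda}{2}-(1+\sigma)x\Big],\label{xprime}
\end{align}
together with $(\ln P)'=1+\lambda x/2$. The Friedmann equation reads $3H^2(1+x^2)=Vf^2$. Differentiating it gives the effective equation of state,
\begin{equation}\label{w}
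w\equiv-1-\frac{2\dot H}{3H^2}=-1-\frac{\lambda x}{2}-\nu\Big(1+\frac{\lambda x}{2}\Big)+\frac{xx'}{1+x^2}.
\end{equation}

\begin{lemma}\label{basic}
On an expanding solution the following hold as $t\to t_s$.
(a) If $\phi$ is bounded, then $a\to\infty$.
(b) If $\lambda$ is bounded, then $x$ is bounded and $a\to\infty$.
(c) If $a\to\infty$, then $u\to p_*$, and hence $p\to p_*$ and $P\to\infty$.
\end{lemma}

\begin{proof}
(a) If $r$ is also bounded, the constraint bounds $P$. The solution then stays in a compact set on which $u_0\le p\le p_1<p_*$. So $t_s=\infty$ and $\dot r=Zu$ has a positive lower bound, a contradiction.

(b) By Eq.~\eqref{xprime}, $|x|$ decreases whenever $|x|>\sup|\lambda|/2$, so $x$ is bounded. If $\tau$ were bounded, $\theta$ would be bounded too, contradicting (a).

(c) Suppose that $u\le u_1<p_*$, and fix $p_1\in(u_1,p_*)$. The term $p\chi$ has a positive lower bound for $u_0\le p\le p_1$, and $v^2$ has one for $p\ge p_1$. So $u'$ has a positive lower bound. This is impossible on an infinite range of $\tau$.
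\end{proof}

\subsection{Arbitrary potential: the range of the field}

The two equations \eqref{uprime} combine into
\begin{equation}\label{key}
\frac{d\theta}{du}=\frac{v}{v^2+p\chi(p)},\qquad v^2=p^2-u^2.
\end{equation}
The potential has dropped out. It acts only by selecting the curve $p(u)$. We therefore define
\begin{equation}
m(u,p)=\frac{\sqrt{p^2-u^2}}{p^2-u^2+p\chi(p)},\qquad
M(u)=\sup_{u\le p<p_*}m(u,p),\qquad
\Phi(u_0)=\frac1\mu\int_{u_0}^{p_*}M(u)\,du.
\end{equation}

\begin{theorem}\label{range}
For every deformation, every potential and every expanding solution,
\begin{equation}\label{bound}
\int_{t_0}^{t_s}|\dot\phi|\,dt\le\Phi(u_0).
\end{equation}
The bound is optimal. For each $u_0\in(0,p_*)$, the supremum of $|\phi(t)-\phi(t_0)|$ over positive potentials, over solutions with $u(t_0)=u_0$ and over $t>t_0$ equals $\Phi(u_0)$. If $\Phi(u_0)=\infty$, there is a positive potential with a solution on which $\phi\to\infty$.
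\end{theorem}

Inequality \eqref{bound} follows by integrating Eq.~\eqref{key}, since $u$ increases and stays below $p_*$. Optimality is proved in Appendix~\ref{appA}, where every smooth curve $p(u)$ with $u<p(u)<p_*$ is realized by a potential.

We say that the field \emph{freezes} if $\phi$ has a finite limit as $t\to t_s$. This refers to the value of the field, and $\dot\phi$ need not tend to zero. By Theorem~\ref{range}, the field freezes on all expanding solutions of all potentials exactly when $\Phi$ is finite. For potentials of bounded slope, the deciding property is the minimal length.

\begin{proposition}\label{slope}
If $p_*<\infty$, the field freezes on every expanding solution along which $\lambda$ is bounded. If $p_*=\infty$ and $V=V_0e^{-k\phi}$ with $k\ne0$, then $|\phi|\to\infty$ on every expanding solution.
\end{proposition}

\begin{proof}
Let $|\lambda|\le K$. Equations~\eqref{uprime} and \eqref{xprime} give $|v|'+|v|\le Ku'/2$ almost everywhere. Therefore
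\[
\int|\theta'|\,d\tau\le\frac1{u_0}\int|v|\,d\tau\le\frac{|v(t_0)|+K(p_*-u_0)/2}{u_0},
\]
which proves the first claim.

In the second case $\lambda$ is a nonzero constant. By Lemma~\ref{basic}, $x$ is bounded, $\tau\to\infty$ and $u\to\infty$. At a zero of $x$, the derivative $x'$ has the sign of $\lambda$, so $\theta$ is eventually monotone. Suppose that it is bounded, so that $\int|x|\,d\tau<\infty$. With $\Gamma=\sigma(1+x^2)$ we have
\[
(\ln u)'=x^2+\Gamma,\qquad (x-\lambda/2)'=-\Gamma\,(x-\lambda/2)-x(1+x^2).
\]
The first equation forces $\int\Gamma\,d\tau=\infty$. The last term of the second is integrable, so variation of constants gives $x\to\lambda/2\ne0$. This contradicts $\int|x|\,d\tau<\infty$.
\end{proof}

When the slope is unrestricted, a minimal length is not enough.

\begin{theorem}\label{criterion}
Let $f(P)/P$ be monotone for large $P$. The field freezes on every expanding solution of every potential if and only if
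\begin{equation}\label{test}
\int_1^\infty\frac{dP}{\sqrt{Pf(P)}}<\infty.
\end{equation}
\end{theorem}

The proof is in Appendix~\ref{appB}. Every deformation of index $n>1$ satisfies condition \eqref{test}, and no deformation of index $n<1$ does. If $f=P(\ln P)^s$ at large $P$, a minimal length exists for $s>1$, but Eq.~\eqref{test} requires $s>2$. For $1<s\le2$, every exponential potential freezes the field, while some other potential drives it to infinity.

\subsection{Arbitrary potential: the final state}

\begin{theorem}\label{final}
Let the deformation have index $n>1$. Assume that $n<5$ or that $V\ge0$. Then every expanding solution has $t_s<\infty$, and as $t\to t_s$,
\begin{equation}
a\to\infty,\qquad\phi\to\phi_\infty,\qquad x\to0,\qquad w\to-1-n,\qquad(t_s-t)H\to\frac{2}{3n},
\end{equation}
where $V(\phi_\infty)>0$.
\end{theorem}

\begin{proof}
The field freezes by Theorem~\ref{criterion}. Lemma~\ref{basic} then gives $a\to\infty$ and $u,p\to p_*<\infty$. Hence $x^2=p^2/u^2-1\to0$, and $\sigma\to0$ because $f/P\to\infty$.

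The main step is to exclude $V(\phi_\infty)=0$. Since $d\chi/dp=1-\nu$ and $\chi\to0$, we have $\chi\sim(n-1)(p_*-p)$. Let $b_0=\min(2,n-1)$ and $0<b<b_0$. At late times Eq.~\eqref{uprime} gives
\[
u'\ge2(p-u)+\chi(p)\ge b\,(p_*-u).
\]
Thus $p_*-p\le p_*-u=O(r^{-b})$. It follows that $x=O(r^{-b/2})$ and $\theta-\theta_\infty=O(r^{-b/2})$. From $d\ln P/dp=1/\chi$ we get $\ln P\sim-\ln(p_*-p)/(n-1)$. Letting $b\to b_0$, we find from the constraint that
\[
\liminf\frac{\ln V}{\ln r}\ge\frac{2b_0}{n-1}-2.
\]
If $V(\phi_\infty)=0$, then $V=O(|\theta-\theta_\infty|^j)$, with $j=1$ in general and $j=2$ if $V\ge0$. Then $\limsup(\ln V/\ln r)\le-jb_0/2$, and so
\[
b_0\Big(\frac2{n-1}+\frac j2\Big)\le2.
\]
For $n\le3$ the left side is $2+j(n-1)/2>2$. For $n>3$ it is $j+4/(n-1)$, which exceeds $2$ if $j=2$ or $n<5$. This contradiction shows that $V(\phi_\infty)>0$.

Consequently $\lambda$ is bounded, and $x'\to0$ by Eq.~\eqref{xprime}. Equation~\eqref{w} gives $w\to-1-n$, that is, $d(1/H)/dt\to-3n/2$. Since $1/H$ is positive, $t_s$ is finite. Since $a\to\infty$, the limit of $1/H$ is zero, and the last claim follows.
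\end{proof}

For the quadratic commutator we have $n=2$, so no condition on $V$ is needed. The equation of state tends to $w=-3$, and combining $H\sim1/[3(t_s-t)]$ with Eq.~\eqref{FKG} gives
\begin{equation}
a^3\sim\frac{1}{2\sqrt3\,c\,V(\phi_\infty)^{3/2}\,(t_s-t)}.
\end{equation}
The linear parameter $\beta$ does not affect this law. In this case we can list all the expanding solutions. Define
\begin{equation}\label{ell}
A=\frac{\lambda}{2c\mu\sqrt{2V}},\qquad\ell=L-A(\theta)\ln r.
\end{equation}
The logarithmic subtraction is similar to the one used in Coulomb scattering \cite{Dollard}.

\begin{theorem}\label{labels}
For the quadratic commutator \eqref{quad} and any potential, $\ell$ has a finite limit $\ell_\infty$ on every expanding solution. The map to $(\phi_\infty,\ell_\infty)$ is a bijection from expanding solutions, up to time translation, onto $\{\phi:V(\phi)>0\}\times\mathbb R$. With $A_\infty=A(\mu\phi_\infty)$,
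\begin{equation}\label{phiasym}
\phi=\phi_\infty-\frac{A_\infty(1+\ln r)+\ell_\infty+o(1)}{p_*\,a^{3/2}}.
\end{equation}
\end{theorem}

The proof is in Appendix~\ref{appC}. The field can thus stop at any point where $V>0$, however steep the potential is there. Without the GUP, a phantom field can settle only at a critical point of $V$ \cite{Faraoni}.

\subsection{Exponential and quadratic potentials}

For the quadratic commutator, the theorems above already cover the two potentials of Ref.~\cite{BPSW}. It remains to treat the quartic truncation, which has no minimal length.

\begin{proposition}\label{trunc}
Let the deformation have index $n\in[0,1)$, and let $V_0>0$. For $V=V_0e^{-k\phi}$, every expanding solution satisfies
\begin{equation}\label{attr}
x\to-\frac{2(1-n)}{2-n}\,\frac{k}{\sqrt6},\qquad w\to-1-n-\frac{2(1-n^2)}{3(2-n)}\,k^2.
\end{equation}
For $V=V_0\phi^2$, every expanding solution satisfies $|\phi|\to\infty$, $x\to0$ and $w\to-1-n$.
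\end{proposition}

\begin{proof}
Here $p_*=\infty$, and $d\chi/dp=1-\nu$ gives $\sigma\to1-n$ as $p\to\infty$. Suppose that $\lambda$ tends to a finite limit $\lambda_\infty$ along the solution. By Lemma~\ref{basic}, $x$ is bounded and $\tau,p\to\infty$. Equation~\eqref{xprime} becomes
\[
x'=(1+x^2)\big[(2-n)(x_*-x)+o(1)\big],\qquad x_*=\frac{(1-n)\lambda_\infty}{2(2-n)}.
\]
Hence $x\to x_*$ and $x'\to0$. For $\lambda=-k/\mu$, Eq.~\eqref{w} now gives Eq.~\eqref{attr}.

For the quadratic potential $\theta$ never vanishes, so by symmetry we take $\theta>0$. Then $\lambda=2/\theta$, and $x'\ge\sigma/\theta$ whenever $x\le0$. If $x\le0$ for all time, then $\theta$ is bounded, Lemma~\ref{basic} gives $\tau,p\to\infty$, and $x'$ eventually has a positive lower bound. This is impossible, so $x$ becomes positive and remains so. Then $\lambda$ decreases to a limit $\lambda_\infty\ge0$. If $\lambda_\infty>0$, then $x_*>0$ and $\theta\to\infty$, a contradiction. Hence $\lambda_\infty=0$, and the claims follow.
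\end{proof}

Table~\ref{table} collects the results. For the exponential potential, Ref.~\cite{BPSW} places the stable point at its undeformed position $x=-k/\sqrt6$. Hamilton's equations for the same Hamiltonian put it at two thirds of this value, and the full commutator moves it to zero. For the quadratic potential, only saddle points were found there, whereas all expanding solutions have the same limits of $x$ and $w$.

\begin{table}[htbp]
\caption{Limits on every expanding solution. We take $k\neq0$.}\label{table}
\begin{tabular}{lcccccc}
\toprule
&&\multicolumn{2}{c}{$V_0e^{-k\phi}$}&\multicolumn{2}{c}{$V_0\phi^2$}&\\
Deformation&$n$&$x$&$w$&$x$&$w$&Field\\
\midrule
None&$0$&$-k/\sqrt6$&$-1-k^2/3$&$0$&$-1$&unbounded\\
Quartic truncation&$1/2$&$-2k/(3\sqrt6)$&$-3/2-k^2/3$&$0$&$-3/2$&unbounded\\
Quadratic commutator&$2$&$0$&$-3$&$0$&$-3$&frozen\\
\bottomrule
\end{tabular}
\end{table}

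\subsection{The bounce}

We now turn to the past. Since $u$ is strictly increasing, $H$ has at most one zero. At such a zero $\dot u>0$, so $\ddot a>0$ and the zero is a regular bounce. Not every solution has one, as the example of constant $V$ with $L=0$ shows. The exceptions are negligible for the canonical measure $d\theta\,dL$ on the space of solutions \cite{GHS}.

\begin{theorem}\label{bounce}
For every deformation and every potential, almost every expanding solution comes from exactly one regular bounce, a finite time in the past.
\end{theorem}

The proof is in Appendix~\ref{appD}. It includes the case $f=1$, so the bounce is due to the phantom field and does not require the GUP. The equations are invariant under $(t,u,L)\to(-t,-u,-L)$, so Theorem~\ref{final} also applies to the contracting phase. For the quadratic commutator, almost every solution therefore lasts a finite total time. It starts from a time-reversed Big Rip with a frozen field, bounces once, and ends in a Big Rip with a frozen field.

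\section{GUP-modified inflationary scenario}\label{inflation}

Theorem~\ref{range} limits the field range of any inflationary phase. In terms of $x$,
\[
uM(u)=\sup_{x\geq0}\frac{x}{x^2+\sigma(1+x^2)},
\]
where $\sigma$ is evaluated at $p=u\sqrt{1+x^2}<p_*$. As $u\to0$, $\sigma\to1$ uniformly for bounded $x$, and the quotient never exceeds $1/x$. So $uM(u)\to1/(2\sqrt2)$. Whenever $\Phi$ is finite, it follows that
\begin{equation}
\Phi(u_0)\sim\frac1{\sqrt3}\ln\frac1{u_0}\qquad(u_0\to0).
\end{equation}
While the deformation is weak, $u_0\simeq\sqrt6\,a_0^{3/2}H_0$.

For the KMM function $f=1+cP^2$ the bounds can be made explicit. Here
\[
P=\frac{\tan(\sqrt c\,p)}{\sqrt c},\qquad p_*=\frac{\pi}{2\sqrt c},\qquad\chi=\frac{\sin(2\sqrt c\,p)}{2\sqrt c}.
\]
Since $d(p\chi)/d(p^2)=\chi/(2p)+\frac12\cos(2\sqrt c\,p)\ge-\frac12$, we have
\begin{equation}\label{kmm}
v^2+p\chi(p)\ge\tfrac12v^2+u\chi(u).
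\end{equation}
Hence $M(u)\le[2u\chi(u)]^{-1/2}$. The inequality $\sin z\ge z(1-z/\pi)$ on $[0,\pi]$ gives $\chi(u)\ge u(1-u/p_*)$. Integrating, we find for every potential
\begin{equation}
|\phi(t)-\phi(t_0)|\le\frac4{\sqrt3}\operatorname{arcosh}\sqrt{\frac{p_*}{u_0}}.
\end{equation}

The same inequality limits the duration of slow climb. Let $h=P(u)/(\sqrt6\,a^{3/2})$, which reduces to $H$ when the deformation is weak. Equations~\eqref{uprime} and \eqref{kmm} give $[\ln P(u)]'=u'/\chi(u)\ge1$, so $h$ never decreases. The function $Z$ is increasing and $p\ge u$, so
\[
H\ge\frac{Z(u)\,u}{\sqrt6\,a^{3/2}}=h\,(1+6ca^3h^2)\ge6ch_0^3a^3.
\]
Suppose that $|\dot H|/H^2\le\varepsilon<3$ during the $\mathcal N$ e-folds that follow $t_0$. At the end of this period $H\le H_0e^{\varepsilon\mathcal N}$, and therefore
\begin{equation}
\mathcal N\le\frac1{3-\varepsilon}\ln\frac{H_0}{6c\,a_0^3h_0^3}.
\end{equation}
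Sixty e-folds with $\varepsilon=0.1$ require $6ca_0^3h_0^3/H_0\le e^{-174}$, whatever the potential. Inflation in this model is thus transient, and a long phase of it needs an extremely small initial value of the deformation term.

\section{Conclusion}\label{conclusion}

We have determined the global behavior of GUP deformed phantom cosmology for an arbitrary potential. The largest possible field range is the explicit integral $\Phi$. For deformations with $f/P$ eventually monotone, it is finite exactly when condition \eqref{test} holds. For the quadratic commutator, including the case $\beta=\epsilon=1$ proposed in Ref.~\cite{BPSW}, the field always freezes and the universe ends in a Big Rip with $w\to-3$. The quartic truncation behaves differently, so the late-time state depends on the high-momentum form of the commutator. In all cases the bounce occurs for almost all data.

These are statements about the homogeneous effective Hamiltonian \eqref{Ham}, which need not remain reliable close to the singularity. The deformation acts on the momentum of the whole cell. The volume at which it becomes important therefore refers to that cell, although the criterion \eqref{test} and the limits of $w$ are unchanged if the cell is rescaled. Schemes that remove the dependence on the cell \cite{RY} define different models. We have not addressed the instability of phantom perturbations. Quintom models also lie outside our argument, because their kinetic term is indefinite and $u$ need not be monotone.

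\appendix

\section{Proof of optimality in Theorem~\ref{range}}\label{appA}

\emph{Choice of a curve.} Set $m(u,p)=0$ for $p<u$. Let $J\subset(0,p_*)$ be a compact interval and fix $p_1\in(\max J,p_*)$. For $u\in J$ and $p\le p_1$, the function $m$ is uniformly continuous. For $p\ge p_1$, the quantities $m\le1/|v|$ and $|\partial_um|\le u/|v|^3$ are bounded. So $M$ is finite, positive and continuous on $(0,p_*)$. In particular, the finiteness of $\Phi(u_0)$ does not depend on $u_0$.

Fix $\eta\in(0,1)$. Each $u$ has a neighborhood on which $m(\cdot,p)>(1-\eta)M$ for some constant $p$. This gives a step function $p(u)$ on $[u_0,p_*)$, with locally finitely many jumps, that satisfies the same inequality. Smooth its $j$th jump by convex interpolation, on an interval so short that the integral of $m$ drops by less than $2^{-j}\eta$. The resulting smooth function obeys $u<p(u)<p_*$ and
\begin{equation}\label{near}
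\int_{u_0}^{u_1}m(u,p(u))\,du\ge(1-\eta)\int_{u_0}^{u_1}M\,du-\eta\qquad\text{for all }u_1\in(u_0,p_*).
\end{equation}

\emph{Construction of the potential.} We recover the potential from the trajectory, in the spirit of Ref.~\cite{EM}. Put $v=\sqrt{p(u)^2-u^2}>0$, and define $\theta$, $r$ and $t$ as functions of $u$ by
\[
\frac{d\theta}{du}=\frac{v}{v^2+p\chi},\qquad\frac{d\ln r}{du}=\frac{u}{v^2+p\chi},\qquad\frac{dt}{du}=\frac{r}{Z(v^2+p\chi)}.
\]
Since $d\theta/du>0$, the formula $V=P(p(u))^2/(2\mu^2r^2)$ defines a smooth positive function of $\theta$ on the range of $\theta(u)$. With $L=rv$, the constraint and the first three equations \eqref{eom} hold by construction.

To check the fourth, let $\mathcal C=P^2/2-\mu^2r^2V$. The first three equations say that $\dot r=\mathcal C_{,u}$, $\dot\theta=\mathcal C_{,L}$ and $\dot u=-\mathcal C_{,r}$. Differentiating $\mathcal C=0$ leaves $\dot\theta\,(\dot L+\mathcal C_{,\theta})=0$. As $\dot\theta\ne0$, the fourth equation holds.

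Restrict the curve to $[u_0,u_1]$ and extend $V$ to a smooth positive function on $\mathbb R$. Letting $u_1\to p_*$ and $\eta\to0$ in Eq.~\eqref{near} shows that the supremum is $\Phi(u_0)$. If $\Phi(u_0)=\infty$, then $\theta(u)\to\infty$ along the full curve. In that case $V$ is already defined on a half-line, and we only need to extend it to the left.

\section{Proof of Theorem~\ref{criterion}}\label{appB}

Suppose first that $p_*=\infty$. By Proposition~\ref{slope}, the field does not freeze for exponential potentials. The integral \eqref{test} diverges as well. This is clear if $f/P$ is bounded at large $P$. Otherwise monotonicity gives $f\ge P$ eventually, and then $(Pf)^{-1/2}\ge1/f$.

Now let $p_*<\infty$. Then $f/P$ is unbounded at large $P$, so it is eventually nondecreasing. Hence $\chi$ is nonincreasing on some interval $[p_1,p_*)$ with $p_1>0$. Since $\chi^{-1/2}dp=(Pf)^{-1/2}dP$, it suffices by Theorem~\ref{range} to show that $\int M\,du$ and $\int\chi^{-1/2}dp$ over this interval converge together.

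\emph{Upper bound.} For $p_1\le u\le p$ we have
\[
m(u,p)\le(v^2+p\chi)^{-1/2}\le p_1^{-1/2}\,[\,p-u+\chi(p)\,]^{-1/2}.
\]
For $y>0$, let $S_y=\{p\in[p_1,p_*):\chi(p)<y^{-2}\}$. This is an interval with right endpoint $p_*$. If $\sqrt{p_1}\,M(u)>y$, there is a $p\in S_y$ with $0\le p-u<y^{-2}$. The set of such $u$ therefore has length at most $|S_y|+\min(p_*,y^{-2})$. Integrating over $y$ gives
\[
\sqrt{p_1}\int_{p_1}^{p_*}M\,du\le\int_{p_1}^{p_*}\chi^{-1/2}dp+2\sqrt{p_*}.
\]

\emph{Lower bound.} Let $u\ge p_1$. If $u+\chi(u)\ge p_*$, then $\chi(u)^{-1/2}\le(p_*-u)^{-1/2}$. Otherwise we may choose $p=u+\chi(u)$. Then $2p_1\chi(u)\le v^2\le2p_*\chi(u)$ and $p\chi(p)\le p_*\chi(u)$, so $M(u)\ge\sqrt{2p_1}/(3p_*\sqrt{\chi(u)})$. In both cases
\[
\chi(u)^{-1/2}\le(p_*-u)^{-1/2}+\frac{3p_*}{\sqrt{2p_1}}\,M(u).
\]
The first term on the right is integrable, which completes the proof.

\section{Proof of Theorem~\ref{labels}}\label{appC}

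Put $s=1/r$. By the constraint, $\zeta\equiv1/P=s/(\mu\sqrt{2V})$. For the function \eqref{quad},
\[
p=p_*-\int_0^\zeta\frac{dz}{c-2\beta\gamma z+z^2},\qquad
B\equiv\frac{\lambda r\chi}{2}=\frac{\lambda}{2\mu\sqrt{2V}\,(c-2\beta\gamma\zeta+\zeta^2)}.
\]
Where $V>0$, both are smooth functions of $(s,\theta)$ up to $s=0$, and $B(0,\theta)=A(\theta)$. Equations~\eqref{uprime} and \eqref{xprime} give $\theta'=sL/u$ and $L'=Bp/u$. In terms of $\ell$ they become
\begin{equation}\label{ssys}
\frac{d\theta}{ds}=-\frac Lu,\qquad
\frac{d\ell}{ds}=-\frac{B-A}{s}\,\frac pu-\frac{A\,sL^2}{u(p+u)}-\frac{A_{,\theta}\,L\ln s}{u},
\end{equation}
where $L=\ell-A\ln s$ and $u=\sqrt{p^2-s^2L^2}$.

Let $(\theta,\ell)$ range over a compact rectangle on which $V>0$, and let $s$ be small. The right-hand sides of Eq.~\eqref{ssys}, and their first derivatives in $\theta$ and $\ell$, are then bounded by $C(1+\ln^2s)$. This bound is integrable at $s=0$. On a short interval $[0,s_0]$, the Picard map is therefore a contraction. So there is exactly one solution with any prescribed values $(\mu\phi_\infty,\ell_\infty)$ at $s=0$, provided $V(\phi_\infty)>0$.

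Define the time by $dt=dr/(Zu)$. The constraint and the equations for $r$, $\theta$ and $L$ then hold. The equation for $u$ follows by differentiating the constraint, as in Appendix~\ref{appA}, because $\dot r\ne0$. Each pair $(\phi_\infty,\ell_\infty)$ thus comes from exactly one expanding solution, up to time translation.

Conversely, take any expanding solution. By Theorem~\ref{final}, $\theta$ converges to a point where $V>0$, and $p/u\to1$. So $L'$ is bounded and $L=O(|\ln s|)$. Then $d\ell/ds=O(\ln^2s)$, and $\ell$ converges. Finally, the first equation \eqref{ssys} reads $d\theta/ds=[A_\infty\ln s-\ell_\infty+o(1)]/p_*$. Integrating it from $s=0$ gives Eq.~\eqref{phiasym}.

\section{Proof of Theorem~\ref{bounce}}\label{appD}

\emph{Reduction.} Let $D=ru$. Equation~\eqref{eom} gives $\dot D=Zp^2(1+\sigma)>0$, so $D$ can serve as the time. On the constraint surface, $D^2+L^2=r^2p^2$. At fixed $\theta$ with $V>0$, the product $rp$ increases from $0$ to $\infty$ with $r$. This relation therefore determines $\tau=T(D,\theta,L)$ smoothly whenever $V(\theta)>0$ and $(D,L)\ne(0,0)$. Using $d\ln p=\sigma\,d\ln P$ and Eq.~\eqref{eom}, we find
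\begin{equation}\label{Dsys}
\frac{d\theta}{dD}=\frac{L}{(1+\sigma)(D^2+L^2)}=T_{,L},\qquad
\frac{dL}{dD}=\frac{\lambda\sigma}{2(1+\sigma)}=-T_{,\theta}.
\end{equation}
The flow is Hamiltonian and preserves $d\theta\,dL$. Moreover, $|d\theta/dD|\le1/(2D)$ for $D>0$, and $|dL/dD|\le|\lambda|/2$.

\emph{Continuation to small $D$.} Start at $D=D_1>0$, $r=r_1$, and evolve backward. As long as $D\ge D_->0$, the angle $\theta$ is bounded and $r\le r_1$. Also $p\ge D_-/r_1$, so the constraint keeps $V$ away from zero. Hence $\lambda$ and $L$ are bounded. The solution therefore exists for all $D\in(0,D_1]$.

\emph{Convergence of $\theta$.} We average over initial data, a standard device for measure-preserving flows \cite{Aizenman}. Let $K$ be a compact set of data at $D_1$. Its image at time $D$ has area $|K|$ and lies in the strip $|\theta|\le R(D)=R_0+\frac12\ln(D_1/D)$, for some constant $R_0$. Splitting the image into $|L|\ge1$ and $|L|<1$, we get
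\[
\int_K\Big|\frac{d\theta}{dD}\Big|\,d\theta_1dL_1\le|K|+2R(D)\int_{-1}^1\frac{|L|\,dL}{D^2+L^2}=|K|+2R(D)\ln(1+D^{-2}).
\]
The right side is integrable over $0<D\le D_1$. By Tonelli's theorem, $\theta$ has finite variation for almost all data in $K$, and so it has a finite limit $\theta_b$ as $D\to0$.

\emph{Convergence of $L$.} If $V(\theta_b)>0$, then $\lambda$ is bounded and $L$ has a limit $L_b$. If $V(\theta_b)=0$, then $p\to0$ because $r\le r_1$, and so $|L|\le rp\to0$. In this case we set $L_b=0$. Whenever $L_b\ne0$, the solution reaches the regular point $(D,\theta,L)=(0,\theta_b,L_b)$. This takes a finite time, because $\dot D>0$ there, and the point is a bounce.

It remains to consider the data with $L_b=0$. Fix $R,\eta>0$. Each solution with $L_b=0$ and $|\theta_b|<R$ lies in the rectangle $|\theta|<R$, $|L|<\eta$ for all sufficiently small $D$. By area preservation and Fatou's lemma, these data have area at most $4R\eta$. Since $\eta$ and $R$ are arbitrary, the data with $L_b=0$ form a null set. Countably many compact sets $K$ on the sections $D_1=1,\frac12,\frac13,\dots$ meet every expanding solution, and the theorem follows.

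\end{document}
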